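\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Span}[1]{\langle #1\rangle}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}

\title{Colimits of abelian subgroups of central products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Okay's theorem describing the colimit $N_2(S)$ of the
abelian subgroups of a group $S$ generated by a symplectic sequence. The proof
rests on a product formula, which shows that the failure of the canonical map
$S\to N_2(S)$ to preserve a product depends only on the commutator of the two
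factors. We also correct the set of generators given in the original statement.
\end{abstract}

\section{Introduction}

For a discrete group $G$, the tuples of pairwise commuting elements form a
simplicial subset $B(2,G)$ of the classifying space $BG$. This space was
introduced by Adem, Cohen and Torres Giese \cite{ACT}, and it classifies
principal $G$--bundles with commuting transition functions \cite{AG}. Unlike
$BG$, it may have higher homotopy groups. The first finite groups known to behave
this way were extraspecial $2$--groups \cite{O14}. In \cite{O15} Okay found a
general criterion by studying the fundamental group.

That fundamental group is the colimit of the abelian subgroups of $G$,
\[
N_2(G)=\Span{\eta(x),\ x\in G \mid \eta(x)\eta(y)=\eta(xy)\text{ whenever }xy=yx}.
\]
(The generator $\eta(x)$ is written $(x)$ in \cite{O15}.) It is compared with
\[
D_2(G)=\{(x,y)\in G\times G \mid xy\in[G,G]\}
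\]
by the homomorphism $\bar\epsilon\colon N_2(G)\to D_2(G)$,
$\eta(x)\mapsto(x,x^{-1})$. Okay's criterion concerns \emph{symplectic sequences}.
These are sequences $g_1,\dots,g_{2r}$ in which all the commutators
$[g_i,g_{i+r}]$ equal one element $c$ and all other pairs commute. The sequence is
\emph{non--trivial} if $c\neq1$. We prove the following form of the main theorem of
\cite{O15}.

\begin{thm}\label{main}
Suppose that $g_1,\dots,g_{2r}$ is a non--trivial symplectic sequence in a group
$G$, with $r\geq2$, and put $S=\Span{g_1,\dots,g_{2r}}$.
\begin{enumerate}
\item The map $\bar\epsilon\colon N_2(S)\to D_2(S)$ is an isomorphism.
\item The map $N_2(S)\to N_2(G)$ induced by the inclusion is injective.
\item The image of this map is generated by $\eta(g_1),\dots,\eta(g_{2r})$ and
$\eta(g_1g_{1+r})$. The last generator can be omitted if and only if $c$ has
finite odd order $n$ and lies in $\Span{g_1^n,\dots,g_{2r}^n}$.
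\end{enumerate}
\end{thm}

Parts (1) and (2) are exactly as in \cite{O15}, with no finiteness assumption.
Part (3) is a correction. The arXiv text of \cite{O15} asserts that the
$\eta(g_i)$ alone always generate the image, and this is false in general: if the
$g_i$ are involutions, then $\bar\epsilon$ sends every $\eta(g_i)$ into the
diagonal of $G\times G$, but not $\eta(g_1g_{1+r})$. An explicit example is given
in Section~\ref{sec:examples}. Part (3) proves the original assertion in every
case where it is true. The topological consequence drawn in \cite{O15} is
unaffected.

\begin{thm}[Okay]\label{top}
If a finite group $G$ contains a non--trivial symplectic sequence with $r\geq2$,
then $B(2,G)$ is not aspherical.
\end{thm}

The proof in \cite[\S3]{O15} goes through five computational lemmas. They
determine commutators in $N_2(S)$, identify $r$ elements attached to the pairs
$g_i,g_{i+r}$, compute the powers of these elements by induction, evaluate
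products within one pair, and combine the pairs through a normal form in $S$.
Later work on extraspecial groups, such as \cite[\S4]{O18} and \cite[\S4]{COS},
quotes the result, and we know of no other proof in this generality.

Here those lemmas are replaced by one identity. Let
$d(x,y)=\eta(xy)^{-1}\eta(x)\eta(y)$, and write $S=AB$ for two subgroups that
centralize each other. Then
\[
d(ab,a'b')=d(a,a')\,d(b,b')\qquad(a,a'\in A,\ b,b'\in B).
\]
If the commutators $[a,a']$ and $[b,b']$ cancel, the left side is trivial. This
separates the variables, and shows at once that $d(a,a')$ is central and depends
only on $[a,a']$. One application of the associative law shows that the dependence
is multiplicative, and the inverse of $\bar\epsilon$ can then be written down.

The device of cancelling a commutator against one from a commuting pair is not
new. It is used throughout \cite[\S3]{O15}, it underlies the Mermin--Peres square
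\cite{Mer}, and it appears for maps into an abelian group in
\cite[Lemma 1]{DOBBR}. The map $\bar\epsilon$, the deduction of (2) from (1), and
the deduction of Theorem~\ref{top} are Okay's. Formula \eqref{detect} below occurs
in \cite[\S2]{O15}, and its topological counterpart is the commutator map of
\cite{AGV}. Our contribution is the proof of (1) by the product formula and
separation of variables, together with part (3).

Section~\ref{sec:pre} contains the product formula. Theorem~\ref{main} is proved
in Section~\ref{sec:symp}, using only the presentation of $N_2$ and elementary
group theory. In Section~\ref{sec:examples} we deduce Theorem~\ref{top} and give
examples.

\section{Preliminaries}\label{sec:pre}

Our convention is $[x,y]=xyx^{-1}y^{-1}$. The relations of $N_2(G)$ give
$\eta(1)=1$ and $\eta(x^{-1})=\eta(x)^{-1}$. They also show that $\eta(x)$ and
$\eta(y)$ commute whenever $x$ and $y$ do. The map $x\mapsto(x,x^{-1})$ preserves
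products of commuting elements, so $\bar\epsilon$ is well defined. Its first
coordinate is the homomorphism $\epsilon\colon N_2(G)\to G$, $\eta(x)\mapsto x$.

\begin{defn}
The \emph{defect} of $x,y\in G$ is the element $d(x,y)\in N_2(G)$ determined by
\[
\eta(x)\eta(y)=\eta(xy)\,d(x,y).
\]
\end{defn}

Commuting elements have trivial defect. For arbitrary $x,y$ we have
\begin{equation}\label{detect}
\bar\epsilon(d(x,y))=((xy)^{-1},xy)\,(x,x^{-1})\,(y,y^{-1})=(1,[x,y]).
\end{equation}
For a subgroup $A\subset G$, let $\hat A$ be the subgroup of $N_2(G)$ generated by
$\eta(A)$.

\begin{lem}[Product formula]\label{product}
If the subgroups $A,B\subset G$ centralize each other, then so do $\hat A$ and
$\hat B$. Moreover, for $a,a'\in A$ and $b,b'\in B$,
\[
d(ab,a'b')=d(a,a')\,d(b,b')\qquad\text{and}\qquad[ab,a'b']=[a,a'][b,b'].
\]
\end{lem}

\begin{proof}
Each $\eta(a)$ commutes with each $\eta(b)$, which gives the first assertion.
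Since $\eta(ab)=\eta(a)\eta(b)$ and $ab\cdot a'b'=aa'\cdot bb'$, we have
\[
d(ab,a'b')=\eta(bb')^{-1}\eta(aa')^{-1}\,\eta(a)\eta(b)\,\eta(a')\eta(b').
\]
Moving the factors in $\hat A$ to the left gives $d(a,a')\,d(b,b')$. The same
rearrangement in $G$ gives the commutator identity.
\end{proof}

\section{Symplectic sequences}\label{sec:symp}

Let $g_1,\dots,g_{2r}$ and $S$ be as in Theorem~\ref{main}. Thus
$[g_i,g_{i+r}]=c$ for $1\leq i\leq r$, and $[g_i,g_j]=1$ for $|i-j|\neq r$. Put
\[
A=\Span{g_1,g_{1+r}},\qquad B=\Span{g_j\mid j\neq1,1+r},\qquad C=[S,S].
\]
The commutation rules show that
\begin{enumerate}
\item[(a)] $A$ and $B$ centralize each other, and $S=AB$.
\end{enumerate}
Because $r\geq2$, the element $c$ lies in both $A$ and $B$, so it is central in
$S$. The quotient $S/\Span{c}$ is abelian, hence $C=\Span{c}$. As $C$ is central,
the commutator on $S$ is multiplicative in each variable. In particular
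$c^m=[g_1^m,g_{1+r}]=[g_2^m,g_{2+r}]$. With the abelian subgroup
$P=\Span{g_1}\subset A$ and the element $h=g_{1+r}\in A$, this says that
\begin{enumerate}
\item[(b)] every element of $C$ equals $[p,h]$ for some $p\in P$, and is also the
commutator of two elements of $B$.
\end{enumerate}
In this section defects are taken in $N_2(S)$.

\begin{pro}\label{key}
There is a homomorphism $f$ from $C$ to the center of $N_2(S)$ such that
$d(x,y)=f([x,y])$ for all $x,y\in S$.
\end{pro}

\begin{proof}
Given $z\in C$, use (b) to choose $a,a'\in A$ with $[a,a']=z$ and $b,b'\in B$ with
$[b,b']=z^{-1}$. Then $ab$ and $a'b'$ commute, so Lemma~\ref{product} gives
\begin{equation}\label{separate}
d(a,a')=d(b,b')^{-1}.
\end{equation}
The left side does not involve $b,b'$ and the right side does not involve $a,a'$.
The common value therefore depends only on $z$, and we call it $f(z)$. It lies in
$\hat A\cap\hat B$, so it commutes with both $\hat B$ and $\hat A$. These
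subgroups generate $N_2(S)$ by (a), so $f(z)$ is central.

For $p,q\in P$ we expand $\eta(p)\eta(q)\eta(h)$ in two ways. All the elements
involved lie in $A$, and $[p,qh]=[p,h]$, so
\begin{align*}
\eta(pq)\,\eta(h)&=\eta(pqh)\,f([p,h][q,h]),\\
\eta(p)\,\eta(qh)\,f([q,h])&=\eta(pqh)\,f([p,h])\,f([q,h]).
\end{align*}
Comparing these and using (b), we see that $f$ is a homomorphism.

Now \eqref{separate} gives $d(b,b')=f([b,b']^{-1})^{-1}=f([b,b'])$ for all
$b,b'\in B$. For $x=ab$ and $y=a'b'$, Lemma~\ref{product} then yields
$d(x,y)=f([a,a'])f([b,b'])=f([x,y])$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, parts (1) and (2)]
By Proposition~\ref{key},
\[
\eta(x)f(z)\cdot\eta(y)f(w)=\eta(xy)\,f([x,y]zw).
\]
So the elements $\eta(x)f(z)$, with $x\in S$ and $z\in C$, form a set closed under
multiplication. This set contains the generators of $N_2(S)$ and their inverses,
hence it is all of $N_2(S)$. Every $z\in C$ is a commutator, so \eqref{detect}
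gives
\[
\bar\epsilon(\eta(x)f(z))=(x,x^{-1}z).
\]
Each element of $D_2(S)$ has this form for exactly one pair $(x,z)\in S\times C$.
Thus $\bar\epsilon$ is bijective, with inverse $(x,y)\mapsto\eta(x)f(xy)$. This
proves (1).

The composite $N_2(S)\to N_2(G)\to D_2(G)$ equals the isomorphism of (1) followed
by the inclusion $D_2(S)\subset D_2(G)$. It is therefore injective, which proves
(2).
\end{proof}

It remains to settle the question of generators.

\begin{proof}[Proof of Theorem~\ref{main}, part (3)]
By (1) and (2) we may work in $D_2(S)$. Let $H$ be the subgroup generated by the
elements $\gamma_i=(g_i,g_i^{-1})$. The first projection $D_2(S)\to S$ maps $H$
onto $S$, and its kernel is generated by $(1,c)$. Hence $H$ and $(1,c)$ generate
$D_2(S)$. Since $(1,c)$ is the image of
$d(g_1,g_{1+r})=\eta(g_1g_{1+r})^{-1}\eta(g_1)\eta(g_{1+r})$, the first assertion
follows. The last generator can be omitted precisely when $(1,c)\in H$.

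The $\gamma_i$ form a symplectic sequence with central commutator $(c,c)$. So $H$
consists of the elements
\begin{equation}\label{word}
\bigl(g_1^{m_1}\cdots g_{2r}^{m_{2r}}c^t,\ \ g_1^{-m_1}\cdots g_{2r}^{-m_{2r}}c^t\bigr),
\qquad m_i,t\in\mathbb Z.
\end{equation}
Suppose that \eqref{word} equals $(1,c)$. Then
$w=g_1^{m_1}\cdots g_{2r}^{m_{2r}}=c^{-t}$ is central in $S$. Taking its
commutators with the generators gives $c^{m_i}=1$ for all $i$. Each $g_i^{m_i}$ is
therefore central, and the second coordinate is $w^{-1}c^t=c^{2t}$. Thus
$c^{2t-1}=1$, so $c$ has finite odd order $n$. Moreover $n$ divides each $m_i$, and
$c=w^{-2}\in\Span{g_1^n,\dots,g_{2r}^n}$.

Conversely, suppose that $c$ has odd order $n$ and lies in the central subgroup
$\Span{g_1^n,\dots,g_{2r}^n}$. Take $t=(n+1)/2$, and choose multiples $m_i$ of $n$
with $g_1^{m_1}\cdots g_{2r}^{m_{2r}}=c^{-t}$. Then \eqref{word} equals
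$(1,c^{2t})=(1,c)$.
\end{proof}

\section{Examples and applications}\label{sec:examples}

\subsection*{Homotopy type of $B(2,G)$}
The simplicial set $B(2,G)$ has one vertex, an edge for each element of $G$, and a
$2$--simplex for each commuting pair. Its fundamental group is therefore $N_2(G)$.
Let $E(2,G)$ be the covering space corresponding to the kernel of
$\epsilon\colon N_2(G)\to G$. We use two standard facts.
\begin{itemize}
\item The space $E(2,G)$ is homotopy equivalent to the order complex of the poset
of cosets of abelian subgroups of $G$; see \cite[\S3.3]{O14} or \cite[\S2]{AGV}.
\item The fundamental group of a finite dimensional aspherical CW--complex is
torsion free \cite[Chapter VIII, \S2]{Bro}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{top}]
Let $k\in N_2(G)$ be the image of $f(c)$. It has finite order, because $c$ has
finite order and $f$ is a homomorphism. Since $\bar\epsilon(k)=(1,c)$, it is a
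non--trivial element of $\ker\epsilon=\pi_1E(2,G)$. As $G$ is finite, $E(2,G)$ is
homotopy equivalent to a finite complex. Hence $E(2,G)$ is not aspherical, and
neither is the space $B(2,G)$ that it covers.
\end{proof}

\subsection*{Examples}
We write $E_{ij}(t)$ for the elementary matrix with entry $t$ in position $(i,j)$.
\begin{enumerate}
\item In $\GL_4(\FF_2)$ the involutions
\[
g_1=E_{12}(1),\quad g_2=E_{13}(1),\quad g_3=E_{24}(1),\quad g_4=E_{34}(1)
\]
form a symplectic sequence with $c=E_{14}(1)$; this example is taken from
\cite[\S4]{O15}. We have $\bar\epsilon(\eta(g_i))=(g_i,g_i)$, whereas
$\bar\epsilon(\eta(g_1g_3))=(g_1g_3,g_3g_1)$ is not on the diagonal. So
$\eta(g_1g_3)$ is not in the subgroup generated by the $\eta(g_i)$, and the extra
generator in Theorem~\ref{main}(3) is needed.

\item Let $S$ be an extraspecial $p$--group of order $p^{2r+1}$ with $r\geq2$, and
let the $g_i$ lift a symplectic basis of $S/Z(S)$. By Theorem~\ref{main}(3), the
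$\eta(g_i)$ generate $N_2(S)$ exactly when $p$ is odd and some $g_i^p\neq1$. For
odd $p$ the $p$--th power map of $S$ is a homomorphism, so the last condition
means that $S$ has exponent $p^2$.

\item The proofs of Proposition~\ref{key} and of Theorem~\ref{main}(1),(2) use
only (a) and (b), for some abelian subgroup $P\subset A$ and some $h\in A$. These
conditions already force $C\subset A\cap B$ to be central, and $C$ need not be
cyclic. For instance, let $R$ be a ring with unit and $n\geq4$. Let
$S\subset\GL_n(R)$ be the Heisenberg group generated by all $E_{1j}(t)$ and
$E_{jn}(t)$ with $1<j<n$ and $t\in R$. Let $A$ be generated by those with $j=2$,
and $B$ by those with $j>2$. Since $[E_{1j}(s),E_{jn}(t)]=E_{1n}(st)$, conditions
(a) and (b) hold with $C=E_{1n}(R)$, $P=E_{12}(R)$ and $h=E_{2n}(1)$. Hence
$N_2(S)\cong D_2(S)$.
\end{enumerate}

\end{document}
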